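# Canonical decompositions beyond directed families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flenner and Guingona proved that every Boolean combination of members of a directed family has a canonical decomposition. We extend this to all families of finite *Sperner rank*. This class is closed under finite unions and contains the directed families, the stable families and the instances of any 1-semi-equation. For a union of $k$ directed families, making a decomposition invariant multiplies its size by at most $2k$, which is asymptotically sharp. We also prove a definable version in arbitrary theories. It gives weak elimination of imaginaries, in every dimension, for 1-semi-equational theories with natural added sorts.

## 1. Introduction

### Known results

A family $\mathcal B\subseteq\mathcal P(U)$ is *directed* if any two members, called *balls*, are nested or disjoint. For finite $\mathcal S\subseteq\mathcal B$, let $m_{\mathcal S}(x)$ be the number of members containing $x$. Let $\mathrm{Lev}_n(\mathcal S)$ be the set of members properly contained in exactly $n$ members. We say $\mathcal S$ *represents* the set $\{x:m_{\mathcal S}(x)\text{ is odd}\}$. This is the swiss cheese decomposition $\mathrm{Ch}(\mathcal S)$ of [FG].

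Extending work of Holly [Ho] and Dolich, Flenner and Guingona proved the following.

**Theorem** ([FG, Lemma 2.1 and Theorem 3.1]). *Let $\mathcal B$ be a directed family of nonempty sets with $U\in\mathcal B$. Every Boolean combination $X$ of balls has a representation. Among the shortest representations, exactly one lexicographically maximizes $(|\mathrm{Lev}_0|,|\mathrm{Lev}_1|,\dots)$.*

They deduce that, in a VC-minimal theory, every unary definable set is coded by a finite set of balls. They adapt this to quasi-VC-minimal theories by restricting to $\emptyset$-definable pieces. I know of no earlier extension even to an arbitrary union of two directed families. Two other results are relevant.

* For stable formulas, local types definable over $\mathrm{acl}^{\rm eq}(A)$ exist in every nonempty $A$-definable set [Pi, Chapter 1, §2].
* If an invariant hypergraph with edges of size at most $s$ has a transversal of size $N$, then it has an invariant transversal of size at most $sN$ (Klyachko–Luneva [KL]; see [KT] for refinements). In our problem the edges consist of all sets separating two given points, so they can be infinite.

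### Definitions

For $\mathcal B\subseteq \mathcal P(U)$, put $\mathcal B_{x,y}=\{B\in\mathcal B:x\in B,\ y\notin B\}$. Define the **Sperner rank** $r(\mathcal B)$ as follows:

* $r(\emptyset)=-1$, and $r(\mathcal B)\ge0$ if $\mathcal B\neq\emptyset$;
* $r(\mathcal B)\ge n+1$ if there are $x,y$ with $r(\mathcal B_{x,y})\ge n$ and $r(\mathcal B_{y,x})\ge n$.

This is a variant of Shelah's 2-rank (Littlestone dimension) in which every nonempty chain has rank $0$.

Call $\mathcal B$ **$k$-directed** if no $k+1$ pairwise incomparable members have a common point. Thus 1-directed means directed, and a union of $k$ directed families is $k$-directed. A formula whose instances form a $k$-directed family for some $k$ is a *1-semi-equation* in the sense of Chernikov and Mennen [CM]. It is open whether these are always Boolean combinations of directed relations; see [To].

By Lemma 2.1, the Sperner rank is finite for $k$-directed families, stable families, families with no $k+1$ pairwise crossing members, and all finite unions of these.

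Give $\mathcal P(U)=2^U$ the product topology. Members of the closure $\overline{\mathcal B}$ are called *limit sets*. Boolean functions $\beta:\{0,1\}^N\to\{0,1\}$, with $N\ge 1$, are applied to sets pointwise.

### New results

**Theorem A (canonical decomposition).** *Let $r(\mathcal B)<\infty$ and $X=\beta(B_1,\dots,B_N)$ with $B_i\in\mathcal B$. There is an explicitly defined nonempty finite set $\mathrm{Can}(\mathcal B,\beta,X)\subseteq\overline{\mathcal B}^{\,N}$ with the following properties.*

1. *Each $(C_1,\dots,C_N)$ in it satisfies $X=\beta(C_1,\dots,C_N)$.*
2. *$\mathrm{Can}(f\mathcal B,\beta,fX)=f\,\mathrm{Can}(\mathcal B,\beta,X)$ for every bijection $f:U\to U'$.*
3. *In the setting of [FG], with $\beta$ addition modulo $2$ and $N$ least possible, it consists exactly of the orderings of the Flenner–Guingona representation.*

Already for two directed families, limit sets are necessary, and the finite set cannot be replaced by a single representation. The theorem fails for some families of VC-dimension $1$. Section 7 gives the examples.

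**Theorem B (size).** *Let $\mathcal B$ be $k$-directed, and let $X$ be a Boolean combination of $N$ members. Let $G$ be a group of permutations of $U$ preserving $\mathcal B$ and $X$. Then $X$ is a Boolean combination of a $G$-invariant family $Z\subseteq\overline{\mathcal B}$ with*
$$|Z|\le 2k\gamma_kN,\qquad \gamma_k=\min\{k,\,2+4\ln k\}.$$
*If $\mathcal B$ is a union of $k$ directed families permuted by $G$, one can achieve $|Z|\le 2kN$. For all $k\ge2$ and $N\ge3$, there is such a union for which $|Z|\ge(2k-2)(N-1)+2$ is necessary.*

I do not know whether $\gamma_k$ can be replaced by a constant.

Next, let $\mathbb M$ be a monster model of any complete theory. We work in $\mathbb M^{\rm eq}$ and write $\ulcorner X\urcorner$ for the code of a definable set $X$. The rank of a formula is the Sperner rank of its family of instances.

**Theorem C (definability).** *Let $A$ be a small set, $Y$ a nonempty $A$-definable set, and $\varphi_1(x_1;y),\dots,\varphi_N(x_N;y)$ formulas over $A$ of finite rank. Then the closure of*
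$$P=\{(\varphi_1(\mathbb M;b),\dots,\varphi_N(\mathbb M;b)):b\in Y\}$$
*contains a tuple of $\mathrm{acl}^{\rm eq}(A)$-definable sets.*

This extends the existence of definable local types from stable formulas to formulas of finite rank. It implies that a Boolean combination $X$ of instances of such formulas is the *same* Boolean combination of definable limit sets algebraic over $\ulcorner X\urcorner$. Corollaries 5.1–5.3 give this and further consequences.

Finally, we sharpen the theorem of [FG] in its own setting. This is what gives Theorem A(3).

**Theorem D (directed families).** *In the setting of [FG], suppose the shortest representations of $X$ have size $N\ge1$.*

1. *All shortest representations together use at most $3N-2$ balls. This is sharp for every $N$.*
2. *There is a shortest representation $\mathcal S_0$ such that, for every other shortest representation $\mathcal S$,*
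$$m_{\mathcal S_0}(x)\le m_{\mathcal S}(x)\ \text{ for all }x,\qquad \sum_{i\le n}|\mathrm{Lev}_i(\mathcal S_0)|\ge\sum_{i\le n}|\mathrm{Lev}_i(\mathcal S)|\ \text{ for all }n.$$
*The first inequality is strict for some $x$, and the second for some $n$.*

## 2. The Sperner rank

For $D,E\subseteq U$, put
$$\langle D,E\rangle=\{B\subseteq U:D\subseteq B,\ B\cap E=\emptyset\}.$$
This set is closed. When $D$ and $E$ are finite we call it a *box*. The boxes form a basis of clopen sets of the compact space $\mathcal P(U)$.

We use two elementary facts.

* A nonempty closed chain has a least element, since the intersection of a chain lies in its closure.
* A finite orbit of sets is an antichain, since $B\subsetneq gB$ implies $B\subsetneq gB\subsetneq g^2B\subsetneq\cdots$.

The rank is monotone under inclusion of families. Unwinding the definition, $r(\mathcal B)\ge n$ means that there is a full binary tree of depth $n$ with a pair $(x,y)$ at each inner node and a member of $\mathcal B$ at each leaf. The leaves below one child of the node must lie in $\mathcal B_{x,y}$, and those below the other in $\mathcal B_{y,x}$. In particular, for definable families, "$r\ge n$" is a first-order condition on the parameters.

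Two sets *cross* if all four regions of their Venn diagram are nonempty.

**Lemma 2.1.**

1. *$r(\overline{\mathcal B})=r(\mathcal B)$. If $\mathcal B$ is $k$-directed, so is $\overline{\mathcal B}$.*
2. *$r(\mathcal B\cup\mathcal B')\le r(\mathcal B)+r(\mathcal B')+1$.*
3. *If $\mathcal B$ is $k$-directed, or has no $k+1$ pairwise crossing members, then $r(\mathcal B)\le1+\log_2k$.*
4. *Stable families (those of finite Littlestone dimension) have finite rank. Families of finite rank have finite VC-dimension.*

*Proof.* (1) A tree of depth $n$ is witnessed by finitely many membership conditions. So is a finite antichain with a common point.

(2) Assume $a=r(\mathcal B)$ and $b=r(\mathcal B')$ are finite, and induct on $a+b$. The claim is trivial if either family is empty. Otherwise, given $x,y$, we have $r(\mathcal B_{x,y})\le a-1$ after possibly interchanging $x$ and $y$. By induction, $r((\mathcal B\cup\mathcal B')_{x,y})\le a+b$. So the union does not have rank at least $a+b+2$.

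(3) The leaves of a tree of depth $n\ge1$ are pairwise incomparable. If $(x,y)$ labels the root, then $2^{n-1}$ of them contain $x$ and omit $y$. These have a common point and cross pairwise, so $2^{n-1}\le k$.

(4) Forgetting the second point at each node gives a Littlestone tree. If $\mathcal B$ shatters $2n$ points, split them into $n$ pairs and use one pair at each depth to get $r(\mathcal B)\ge n$. ∎

## 3. Canonical selection

Let $K\subseteq\mathcal P(U)$ be nonempty, closed and of finite rank. If $K$ is finite, put $\kappa(K)=K$. Otherwise define, for $B\in K$,
$$\rho(B)=\min\{r(K\cap W):W\text{ is a box containing }B\}.$$
Let $K^*$ be the set on which $\rho$ takes its maximum value $n$. Let $\kappa(K)$ be the set of inclusion-minimal members of $K^*$.

**Lemma 3.1.** *$\kappa(K)$ is nonempty and finite.*

*Proof.* Assume $K$ is infinite. The set $\{\rho<n\}$ is open in $K$, so $K^*$ is compact. Each member of $K^*$ lies in a box $W$ with $r(K\cap W)=n$.

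For such a box, $K^*\cap W$ is a chain. Otherwise take $C,C'$ in it and points $x\in C\setminus C'$ and $y\in C'\setminus C$. Since $\rho(C)=\rho(C')=n$, both $(K\cap W)_{x,y}$ and $(K\cap W)_{y,x}$ have rank at least $n$. Then $r(K\cap W)>n$, a contradiction.

By compactness, $K^*$ is a finite union of nonempty closed chains. Each has a least element, and the lemma follows. ∎

Now let $K\subseteq\mathcal P(U_1)\times\dots\times\mathcal P(U_N)$ be nonempty and closed, with each coordinate projection $\pi_iK$ of finite rank. Writing $K_C$ for the fibre over $C\in\pi_1K$, define recursively
$$\kappa(K)=\bigcup_{C\in\kappa(\pi_1K)}\{C\}\times\kappa(K_C).$$
Projections and fibres are compact, and no choices are made. We therefore have:

**Lemma 3.2.** *$\kappa(K)$ is a nonempty finite subset of $K$, equal to $K$ if $K$ is finite. The construction commutes with bijections of the sets $U_i$. In particular, a group acting on each $U_i$ and preserving $K$ has a finite orbit in $K$.*

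*Proof of Theorem A.* Let $P=\{\bar B\in\mathcal B^N:\beta(\bar B)=X\}$. By Lemma 2.1(1), we can form $\kappa(\overline P)$. Let $\mathrm{Can}(\mathcal B,\beta,X)$ consist of those $\bar C\in\kappa(\overline P)$ whose function $\sum_i1_{C_i}$ is minimal in the pointwise order among members of $\kappa(\overline P)$.

This set is nonempty and finite, and it satisfies (2). The equation $\beta(\bar C)=X$ is a closed condition, which gives (1).

In the situation of (3), $P$ is the set of orderings of shortest representations. It is finite by Theorem D(1), so $\kappa(\overline P)=P$. Theorem D(2) now gives (3). Theorem D is proved independently in Section 6. ∎

## 4. Invariant decompositions of linear size

As in [KL, KT], we average over the group to obtain a fractional transversal. The following lemma rounds it without any bound on the size of the edges.

Let $Q$ be a finite $k$-directed family of nonempty sets, with weights $\mu:Q\to[0,\infty)$. Weights of subfamilies are sums. Call an interval $[B',B]=\{E\in Q:B'\subseteq E\subseteq B\}$ *$\delta$-heavy* if it contains a chain of weight at least $\delta$.

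**Lemma 4.1.** *Suppose $G$ preserves $Q$ and $\mu$, and let $\delta>0$. Some $G$-invariant $Z\subseteq Q$ with $|Z|\le\gamma_k\,\mu(Q)/\delta$ meets every $\delta$-heavy interval. For $k=1$, one can take $Z$ canonically determined by $(Q,\mu,\delta)$.*

*Proof.* Given $R\subseteq Q$, define $Z_R$ by recursion along inclusion. Put $B$ in $Z_R$ if and only if there is a $\delta$-heavy interval $[B',B]$ that misses $R$ and contains no member of $Z_R$ strictly below $B$. Then $R\cup Z_R$ meets every $\delta$-heavy interval, and it is invariant whenever $R$ is.

For each $B\in Z_R$, fix a witnessing interval and a chain $c_B$ in it of weight at least $\delta$. We claim that
$$\text{each }E\in Q\text{ lies in }c_B\text{ for at most }k\text{ sets }B\in Z_R.\tag{4.1}$$
Indeed, if $E\in c_{B_1}\cap c_{B_2}$ and $B_1\subsetneq B_2$, then $B_1$ lies in the witnessing interval of $B_2$, which is impossible. So the sets in question form an antichain of supersets of the nonempty set $E$.

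Taking $R=\emptyset$, we get $\delta|Z_\emptyset|\le k\mu(Q)$. This gives the factor $k$ and the last assertion.

For the other bound, put $t=(4\ln k)/\delta$. Form a random invariant set $R$ by including each orbit $GB$ independently with probability $1-e^{-t\mu(B)}$. Then $\mathbb E|R|\le t\mu(Q)$. A chain $c$ meets each orbit at most once, so it misses $R$ with probability $e^{-t\mu(c)}$.

Call $E$ *exposed* if some $(\delta/2)$-heavy interval $[E,B]$ misses $R$. It suffices to test the minimal $B$ for which $[E,B]$ is $(\delta/2)$-heavy, and there are at most $k$ of these. Hence
$$\Pr(E\text{ is exposed})\le ke^{-t\delta/2}=1/k.$$

For $B\in Z_R$, an element $E\in c_B$ is exposed whenever the part of $c_B$ at or above $E$ has weight at least $\delta/2$. The remaining elements form a final segment of weight less than $\delta/2$. So the exposed part of $c_B$ has weight at least $\delta/2$. By (4.1),
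$$\tfrac{\delta}{2}\,|Z_R|\le k\,\mu(\{E:E\text{ is exposed}\}).$$
Thus $\mathbb E|R\cup Z_R|\le(4\ln k+2)\mu(Q)/\delta$, and some outcome satisfies this bound. ∎

*Proof of Theorem B.* The set $X$ is a Boolean combination of a finite family exactly when that family separates every $x\in X$ from every $y\notin X$.

By Theorem A, $X$ is a Boolean combination of an $N$-tuple of limit sets with finite $G$-orbit. Let $S$ be the set of its nonempty entries, and put $Q=\bigcup_{g\in G}gS$. This family is finite and $k$-directed.

Choose $g$ uniformly from the finite image of $G$ in $\mathrm{Sym}(Q)$, and put $\mu(B)=\Pr(B\in gS)$. Then $\mu$ is invariant and $\mu(Q)\le N$. Every $gS$ separates $X$ from its complement, so
$$\mu(Q_{x,y})+\mu(Q_{y,x})\ge1\qquad(x\in X,\ y\notin X).\tag{4.2}$$

By Dilworth's theorem, each of $Q_{x,y}$ and $Q_{y,x}$ is a union of at most $k$ chains. One of these chains has weight at least $\delta=1/(2k)$. Every member of the interval between its endpoints separates $x$ and $y$. Lemma 4.1 now gives the first bound.

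Suppose $\mathcal B=\mathcal B^1\cup\dots\cup\mathcal B^k$, where the $\mathcal B^j$ are directed and permuted by $G$. The directed families $Q^j=Q\cap\overline{\mathcal B^j}$ cover $Q$. Divide each weight $\mu(B)$ equally among the $Q^j$ containing $B$, obtaining weights $\mu_j$.

By (4.2), one of the $2k$ chains $Q^j_{x,y}$, $Q^j_{y,x}$ has $\mu_j$-weight at least $\delta$. Let $Z_j$ be the canonical set that Lemma 4.1 gives for $(Q^j,\mu_j,\delta)$. Then $\bigcup_jZ_j$ is invariant and separates $X$ from its complement. Its size is at most $\sum_j\mu_j(Q^j)/\delta\le2kN$.

The lower bound is Example 7.2. ∎

## 5. Definable decompositions

The sets selected by $\kappa$ need not be definable, so Theorem C requires a further argument. We use the following result.

**Matoušek's $(p,q)$-theorem** [Ma]. *For all $p\ge q\geq 1$ there is $t$ with the following property. Let $\mathcal F$ be a finite family of nonempty sets of dual VC-dimension less than $q$. If among any $p$ members some $q$ have a common point, then some set of at most $t$ points meets every member.*

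Call a condition *$\wedge$-definable* if it is a small conjunction of formulas, and *$\vee$-definable* if its negation is $\wedge$-definable. We use these standard consequences of saturation.

* The $\vee$-definable conditions are closed under finite conjunction and universal quantification over definable sets.
* If a small directed intersection of definable sets lies in a $\vee$-definable set, then so does one of those definable sets.
* If a $\wedge$-definable and a $\vee$-definable condition agree on a $\wedge$-definable set, all over $A$, then they agree there with a formula over $A$.

### Proof of Theorem C

Assume $A=\mathrm{acl}^{\rm eq}(A)$, and let $G=\mathrm{Aut}(\mathbb M/A)$. Let $U_i$ be the sort of $x_i$. Identify a tuple $B=(B_1,\dots,B_N)$ with a subset of $V=U_1\sqcup\dots\sqcup U_N$.

A box in $\mathcal P(V)$ is specified by a finite tuple $w$ and a *shape*. The shape says, for each entry, which $U_i$ it lies in and whether it is required or forbidden. For a fixed shape we write the box as $W_w$.

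Let $I$ be the set of points of $\overline P$ with finite $G$-orbit. By Lemma 3.2, $I$ meets every nonempty closed invariant subset of $\overline P$. We will show that meeting $I$ is a $\vee$-definable condition, and compare it with a $\wedge$-definable condition given by ranks.

**Step 1. For each shape, the condition $I\cap W_w\ne\emptyset$ on $w$ is $\vee$-definable over $A$.**

This adapts the use of the $(p,q)$-theorem to show that nondividing over a model is an open condition; see [Si, §2] and [BKR].

Let $Y_w$ be the set of $b\in Y$ whose associated tuple lies in $W_w$. By Lemma 2.1(4), the $\varphi_i$ have finite VC-dimension. Finiteness of VC-dimension is preserved by duality and by Boolean combinations of bounded length. So we may choose $q$ greater than the dual VC-dimension of the family of all $Y_w$.

Suppose $C\in I\cap W_w$ has an orbit of size $m$, and put $p=m(q-1)+1$. Among any conjugates $W_{g_1w},\dots,W_{g_pw}$, some $q$ contain the same conjugate of $C$. Their intersection is open and meets $\overline P$, so it meets $P$.

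By saturation there is an $A$-definable set $\Theta\ni w$ such that, for any $u_1,\dots,u_p\in\Theta$, some $q$ of the sets $Y_{u_j}$ have a common point. Repetitions are allowed, so in particular each $Y_u$ with $u\in\Theta$ is nonempty.

By Matoušek's theorem and compactness of $\overline P$, there is $t$ for which
$$K=\{(C^1,\dots,C^t)\in\overline P^{\,t}:\ \text{for every }u\in\Theta\text{ some }C^j\text{ lies in }W_u\}$$
is nonempty. It is closed and invariant, so it contains a point with finite orbit by Lemma 3.2. The entries of that point belong to $I$. Hence $I$ meets $W_u$ for every $u\in\Theta$, proving Step 1.

**Step 2. Reduction to a product of chains.**

Among boxes meeting $I$, choose $W^0$ minimizing $\sum_i r(\pi_i(P\cap W^0))$. Put
$$n_i=r(\pi_i(P\cap W^0))\ge0,\qquad J=I\cap W^0.$$
Call a box $W$ *large* if $r(\pi_i(P\cap W))\ge n_i$ for all $i$. Let $L$ be the set of $B\subseteq V$ such that every box containing $B$ is large. Then $L$ is a closed invariant subset of $\overline P$. It has three further properties.

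(a) *$J\subseteq L$.* If $B\in J$ lies in a box $W$, then $W\cap W^0$ meets $I$. Its ranks are at most the $n_i$, so they equal the $n_i$ by minimality. Hence $W$ is large.

(b) *Each $\pi_i(L\cap W^0)$ is a chain.* Otherwise take $B,B'\in L\cap W^0$ and points $x\in B_i\setminus B'_i$ and $y\in B'_i\setminus B_i$. Both $W^0\cap\langle\{x\},\{y\}\rangle$ and $W^0\cap\langle\{y\},\{x\}\rangle$ are large. This gives $r(\pi_i(P\cap W^0))>n_i$, a contradiction.

(c) *For $A$-definable $D,E\subseteq V$, the condition $L\cap\langle D,E\rangle\cap W_w\ne\emptyset$ on $w$ is $\wedge$-definable over $A$.*

To see this, for finite $F\subseteq V$ let $L_F$ be the union of the large boxes $\langle F',F\setminus F'\rangle$ with $F'\subseteq F$. Then $L$ is the directed intersection of the clopen sets $L_F$. So $L$ meets the closed set $\langle D,E\rangle\cap W_w$ exactly when every $L_F$ does.

Largeness of a box is first-order. Also, an intersection of sets $\langle D_j,E_j\rangle$ is nonempty exactly when $\bigcup D_j$ and $\bigcup E_j$ are disjoint. So for each $s$, the assertion for all $F$ of size at most $s$ is a first-order condition on $w$. This proves (c).

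**Step 3. Every $C\in J$ is fixed by $G$.**

Each conjugate $C'\ne C$ differs from $C$ in some coordinate $i$. Since the orbit is finite, $C_i$ and $C'_i$ are incomparable. Choose $x\in C_i\setminus C'_i$ and $y\in C'_i\setminus C_i$. Shrink $W^0$ by requiring $x$ and forbidding $y$, and do this for each of the finitely many $C'$. We obtain a box $W_w$ with $C\in W_w\subseteq W^0$.

For $g,h\in G$, the following are equivalent:

1. $gC=hC$;
2. $I\cap W_{gw}\cap W_{hw}\ne\emptyset$;
3. $L\cap W_{gw}\cap W_{hw}\ne\emptyset$.

By invariance we may assume $h=1$. Clearly (1) implies (2), and (2) implies (3) by (a). Suppose $B$ witnesses (3). Both $B$ and $gC$ lie in $L\cap gW^0$, so they are comparable in every coordinate by (b). But if $gC\ne C$, the construction of $W_w$ makes $B$ incomparable with $gC$ in some coordinate. So (1) holds.

These conditions thus define an equivalence relation with finitely many classes on $Gw$, the set of realizations of $\mathrm{tp}(w/A)$. By Step 1 and (c), the relation is given there by a formula over $A$. By saturation, this formula defines an equivalence relation with finitely many classes on an $A$-definable superset of $Gw$.

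The classes have codes in $\mathrm{acl}^{\rm eq}(A)=A$, so $G$ fixes each class. Hence $gC=C$ for all $g\in G$.

Consequently $J$ is the set of $G$-fixed points of $\overline P\cap W^0$. In particular, $J$ is compact.

**Step 4. A Helly property.**

For arbitrary $D,E\subseteq V$, we claim:

> $(*)$ $J$ meets $\langle D,E\rangle$ if and only if it meets $\langle D',E'\rangle$ for all $D'\subseteq D$ and $E'\subseteq E$ of size at most $N$.

By (a) and (b), for fixed $i$ the sets $\{B\in J:x\in B\}$, with $x\in U_i$, are nested. So on $J$, any finite list of conditions is equivalent to a sublist with at most one required and one forbidden point in each $U_i$. Compactness of $J$ gives $(*)$.

Call $(D,E)$ *admissible* if $D,E$ are $A$-definable, $\langle D,E\rangle\subseteq W^0$, and $\langle D,E\rangle$ meets $J$.

An admissible pair exists. Write $W^0=\langle D_0,E_0\rangle$. By Step 3, $J\subseteq\langle GD_0,GE_0\rangle$. Each of $GD_0$ and $GE_0$ is a finite union of complete types over $A$, so it is the intersection of its $A$-definable supersets. By Step 1, the condition $J\cap\langle D',E'\rangle\neq\emptyset$ is $\vee$-definable in tuples enumerating $D'$ and $E'$. By saturation, the right side of $(*)$ therefore holds for some $A$-definable $D\supseteq GD_0$ and $E\supseteq GE_0$. This pair is admissible.

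**Step 5. Making the coordinates definable.**

Let $(D,E)$ be admissible and fix $i$. The set $K=L\cap\langle D,E\rangle$ is nonempty, closed and invariant. By (b), $\pi_iK$ is a closed chain. Its least element $C_i$ is $G$-invariant.

The fibre $\{B\in K:B_i=C_i\}$ is nonempty, closed and invariant. So it meets $I$, and hence $J$. Together with (a) and the minimality of $C_i$, this gives, for $z\in U_i$,
$$z\notin C_i\iff J\cap\langle D,E\cup\{z\}\rangle\ne\emptyset\iff L\cap\langle D,E\cup\{z\}\rangle\ne\emptyset .$$
The middle condition is $\vee$-definable by $(*)$ and Step 1. The last is $\wedge$-definable by (c). So $C_i$ is definable and, being invariant, it is $A$-definable.

The pair $(D\cup C_i,\ E\cup(U_i\setminus C_i))$ is again admissible. Apply this successively for $i=1,\dots,N$. The final set $\langle D,E\rangle$ consists of a single tuple of $A$-definable sets, and this tuple lies in $J\subseteq\overline P$. ∎

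### Consequences

**Corollary 5.1.** *Let $X=\beta(B_1,\dots,B_N)$, where $B_i$ is an instance of a parameter-free formula $\varphi_i(x;y_i)$ of finite rank. Then $X=\beta(C_1,\dots,C_N)$, where each $C_i$ is a definable limit of instances of $\varphi_i$ and*
$$\ulcorner C_i\urcorner\in\mathrm{acl}^{\rm eq}(\ulcorner X\urcorner).$$
*Each $C_i$ is itself an instance of a formula of finite rank, which can be taken $k$-directed if $\varphi_i$ is.*

*Proof.* Apply Theorem C with $A=\{\ulcorner X\urcorner\}$ and $Y$ the set of $(b_1,\dots,b_N)$ for which $\beta(\varphi_1(\mathbb M;b_1),\dots,\varphi_N(\mathbb M;b_N))=X$. The equation $\beta(\bar C)=X$ passes to limits.

Write $C_i=\psi(\mathbb M;c)$. All its conjugates over $\emptyset$ are limits of instances of $\varphi_i$. By Lemma 2.1(1), they form a family of rank at most that of $\varphi_i$, which is $k$-directed if $\varphi_i$ is. These are first-order conditions on boundedly many parameters at a time. So they persist for all parameters satisfying some $\theta(z)\in\mathrm{tp}(c)$. The formula $\psi(x;z)\wedge\theta(z)$ has at most one further instance, the empty set, so it is as required. ∎

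The proof of Theorem B needs only a tuple with finite orbit. Starting from the tuple above, with $G=\mathrm{Aut}(\mathbb M/\ulcorner X\urcorner)$, we obtain the bounds of Theorem B with $Z$ an $\ulcorner X\urcorner$-definable finite set of definable sets.

A theory is *1-semi-equational* if every partitioned formula is a Boolean combination of 1-semi-equations. Examples include one-based stable theories, coloured linear orders and linear o-minimal expansions of ordered groups [CM].

**Corollary 5.2.** *Suppose every definable subset of $\mathbb M^n$ is a Boolean combination of instances of formulas of finite rank. Then every such subset is coded by a finite set of tuples of codes of such instances. Every 1-semi-equational theory weakly eliminates imaginaries after adding sorts for the instances of 1-semi-equations.*

*Proof.* Let $c=(\ulcorner C_i\urcorner)_i$ be given by Corollary 5.1. Then $c\in\mathrm{acl}^{\rm eq}(\ulcorner X\urcorner)$ and $\ulcorner X\urcorner\in\mathrm{dcl}^{\rm eq}(c)$. So $c$ is a weak code for $X$, and its finite orbit over $\ulcorner X\urcorner$ is a code. In a 1-semi-equational theory this applies for every $n$, and the $C_i$ are instances of 1-semi-equations. ∎

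For $n=1$, the hypothesis covers VC-minimal and quasi-VC-minimal theories. It also covers theories whose unary sets are generated by any number of directed families together with stable formulas. No independence between the families is needed.

**Corollary 5.3.** *Suppose every partitioned formula is a Boolean combination of formulas of finite rank, as in a 1-semi-equational theory. Then every type $p(y)$ over $A=\mathrm{acl}^{\rm eq}(A)$ has a global $A$-invariant extension.*

*Proof.* Add to $p(y)$ all formulas $\varphi(a;y)\leftrightarrow\varphi(a';y)$ with $\varphi$ of finite rank and $a\equiv_Aa'$. Theorem C shows that the result is finitely satisfiable. Any global completion is $A$-invariant. ∎

## 6. Proof of Theorem D

We use the translation into minimum cuts familiar from parsimony on phylogenetic trees [SS, Chapter 5]. The exchange in part (2) is a version of the one in [FG].

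Let $\mathcal T$ be the union of finitely many shortest representations, at least one. Order it by inclusion and add a root $*$ above its maximal members. This gives a tree. Identify each ball with the edge joining it to its parent.

Call a ball *terminal* if it is not the union of its children. Its points outside the children lie either all in $X$ or all outside $X$. Label it $1$ or $0$ accordingly. Declare $*$ terminal with label $0$. Every nonterminal vertex has at least two children.

Subsets $\mathcal S\subseteq\mathcal T$ correspond bijectively to $\{0,1\}$-colourings $c$ of the vertices with $c(*)=0$. Here $c(B)$ is the parity of the number of members of $\mathcal S$ containing $B$, and $\mathcal S$ is the set of bichromatic edges. The set $\mathcal S$ represents $X$ exactly when $c$ extends the labels.

**(1)** By Menger's theorem, there are $N$ edge-disjoint paths from terminals labelled $0$ to terminals labelled $1$. Shorten them so that none has a terminal in its interior. A shortest representation contained in $\mathcal T$ has an edge on each path. It therefore has exactly one edge on each path and no other edges. So the paths cover $\mathcal T$.

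It follows that each nonterminal vertex has even degree, hence degree at least $4$, and that the degrees of the terminals sum to $2N$. Let $m$ be the number of nonterminal vertices and $e=|\mathcal T|$. Then
$$e\le m+2N-1,\qquad 2e\ge4m+2N.$$
These give $e\le3N-2$. This holds for every finite union of shortest representations, so it holds for the union of them all.

For sharpness, let $U=\{z,x_1,y_1,\dots,x_{N-1},y_{N-1}\}$. Take as balls the singletons and the sets $A_j=\{z,x_1,y_1,\dots,x_j,y_j\}$ for $0\le j<N$. Let $X=\{z,x_1,\dots,x_{N-1}\}$. Any representation contains some $A_j$ and, for each $i$, one of $\{x_i\},\{y_i\}$. So the representations
$$\{A_j,\{y_1\},\dots,\{y_j\},\{x_{j+1}\},\dots,\{x_{N-1}\}\}\qquad(0\le j<N)$$
are shortest. Together they use all $3N-2$ balls.

**(2)** Now let $\mathcal T$ be the union of all shortest representations. Take two distinct ones $\mathcal S,\mathcal S'$, with colourings $c,c'$. Let $K$ be a connected component of $\{c\ne c'\}$, and $\partial K$ its set of boundary edges.

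The set $K$ has no terminals. So switching the colours on $K$ gives representations $\mathcal S\triangle\partial K$ and $\mathcal S'\triangle\partial K$. Each edge of $\partial K$ lies in exactly one of $\mathcal S,\mathcal S'$, so the two new sizes sum to $2N$. Both new representations are therefore shortest, and each of $\mathcal S,\mathcal S'$ contains half of $\partial K$.

No edge inside $K$ is bichromatic. Such an edge would be bichromatic for both colourings, with opposite colours. But along its Menger path, both colourings change exactly once, from $0$ to $1$.

Let $B$ be the top vertex of $K$, and assume by symmetry that $B\in\mathcal S$. Then $\partial K$ consists of $B$ and at least two proper sub-balls that partition $B$. There are $2a+1$ of these for some $a\ge1$, and $\mathcal S$ contains exactly $a$ of them, which we call *holes*. Passing to $\mathcal S\triangle\partial K$ replaces $B$ and the holes by the other $a+1$ sub-balls.

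This lowers $m_{\mathcal S}$ by $2$ on the holes and leaves it unchanged elsewhere. If $B$ had level $n$, then one ball of level $n$ and $a$ balls of level $n+1$ are replaced by $a+1$ balls of level $n$. The level of each retained ball stays the same or decreases by $2$. So the move is a strict improvement in both senses of (2).

Thus, of any two distinct shortest representations, at least one can be improved. There are finitely many, so successive improvements lead from any one of them to the unique unimprovable one. This is $\mathcal S_0$. Its level sequence is strictly greatest in lexicographic order, so it is the representation of [FG]. ∎

## 7. Sharpness

**Example 7.1 (limit sets are necessary).** Let $U=\mathbb Q\cup\{*\}$. Let $\mathcal B$ consist of the rational intervals $(-\infty,a)$ and $[a,\infty)$ with $a\in\mathbb Q$. This is a union of two chains, and $X=\mathbb Q$ is a union of two members. Translations preserve $\mathcal B$ and $X$, but have no finite orbit on $\mathcal B$. So $\overline{\mathcal B}$ cannot be replaced by $\mathcal B$ in Theorem A or B.

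**Example 7.2 (the lower bound in Theorem B).** Let $k\ge2$, $n=N-1\ge2$ and $U=\{0,1\}^2\times[n]^{k-1}$. Write points as $(a,b,v)$, and put
$$M_\epsilon=\{a=\epsilon\},\qquad H_{\epsilon,i,t}=\{b=\epsilon,\ v_i=t\}.$$
The $M_\epsilon$ partition $U$, and so do the $H_{\epsilon,i,t}$ for each fixed $i$. Together they form a finite, hence closed, union $\mathcal B$ of $k$ directed families. The set
$$X=\{a=b\}=M_0\,\triangle\, H_{1,1,1}\,\triangle\cdots\triangle\, H_{1,1,n}$$
is a Boolean combination of $N$ members.

Let $G$ be generated by the map $(a,b,v)\mapsto(1-a,1-b,v)$, the permutations of the coordinates of $v$, and the permutations of the values in each coordinate of $v$. It preserves $X$ and permutes the $k$ partitions. Its two orbits on $\mathcal B$ are the sets $M$ and the sets $H$.

The sets $M$ do not separate $(0,0,v)$ from $(0,1,v)$. The sets $H$ do not separate $(0,0,v)$ from $(1,0,v)$. So an invariant family generating $X$ must contain all $(2k-2)(N-1)+2$ members. In particular, no single decomposition with $N$ sets is invariant.

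**Example 7.3 (finite VC-dimension is not enough).** Let $U=2^{<\omega}$, and let $\mathcal B$ be the set of infinite branches. This family is closed and has VC-dimension $1$. The set $X$ consisting of the root alone is an intersection of two branches. The automorphism group of the rooted tree preserves $X$ and is transitive on $\mathcal B$. So the conclusion of Theorem A fails.

**Example 7.4 (rank alone gives no size bound).** Let $m\ge3$ and $U=[m]\cup\{*\}$. Let $\mathcal B$ consist of the sets $\{i\}$ and $[m]\setminus\{i\}$ for $i\in[m]$. By Lemma 2.1(2), $r(\mathcal B)\le3$. The set $X=[m]$ is a union of two members, but every nonempty $\mathrm{Sym}(m)$-invariant subfamily has at least $m$ members.
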